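# Bulk-interface correspondence for mirror-symmetric photonic materials in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the bulk-interface correspondence for one-dimensional photonic crystals with inversion symmetry to multi-channel media, to waveguides and crystals in any dimension, and to the three-dimensional Maxwell system. To a spectral gap of a mirror-symmetric medium, periodic or not, we attach an integer index. For a periodic medium it is given by the parities of the Bloch modes. When two media with indices $n_1$ and $n_2$ are joined, exactly $|n_1-n_2|$ branches of interface eigenvalues cross their common gap as the impedance contrast varies. For elliptic operators at a fixed contrast, we bound the number of interface modes from above and below, and we show that both bounds are optimal for every finite number of channels. For one channel they reduce to the known exact count. In higher dimensions they give a unique interface mode in the first gap under explicit conditions, with no small parameter. We also prove stability under disorder of explicit size.

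## 1 Introduction

Two media that both forbid propagation in a frequency range may trap waves at their interface. Topological photonics seeks to predict these modes from the bulk media alone. For one-dimensional crystals with inversion symmetry, Xiao, Zhang and Chan [22] related them to the Zak phase [23]. Lin and Zhang [19] attached an index $\gamma=\pm1$ to each gap and proved that two crystals with different indices support an interface mode in a common gap. Thiang and Zhang [21] proved that this mode is unique.

These proofs use a scalar impedance function, which runs through a half-line as the energy crosses the gap. When the interface carries more than one channel, the impedance is an operator, and three questions arise. The first is which bulk quantity replaces the sign $\gamma$. The second is what this quantity determines about the interface spectrum. The third is when a mode is guaranteed at one given junction, since different Zak phases no longer suffice (Remark 4).

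We study these questions for the operator

$$\mathcal Lu=\varepsilon^{-1}D^*(\mu^{-1}Du)\qquad\text{on }\mathbb R\times\Omega, \tag{1.1}$$

where $D$ is the gradient or the curl. The coefficients are bounded, measurable and symmetric under a reflection of the first variable. Neither periodicity nor time-reversal symmetry is required. The bulk index is the Morse index of the impedance operator, taken relative to the gradient fields in the Maxwell case. For periodic media we compute it from the Bloch modes at $k=0$ and $k=\pi$ (Theorem 2.3).

The substitution $(\varepsilon,\mu)\to(s\varepsilon,s^{-1}\mu)$ leaves $\mathcal L$ unchanged, so the contrast $s>0$ between two media is invisible in their bands and Bloch modes. Our main results describe the interface spectrum for all $s$:

- Exactly $|n_1-n_2|$ eigenvalue branches cross the gap as $s$ goes from $0$ to $\infty$ (Theorem 3.2).
- For elliptic operators, the number of modes at each fixed $s$ obeys two-sided bounds in terms of bulk data (Theorem 4.2). The bounds are optimal for finitely many channels (Proposition 4.4), and they contain the interface theorems of [19] and [21] (Corollary 4.3).
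- In any dimension, they yield exactly one mode in the first gap under explicit inequalities between cell eigenvalues (Theorem 4.6).

The fixed-contrast results do not cover the Maxwell system.

Several earlier works are close to this one. The scalar count is also derived by Coutant and Lombard [5] and by Felbacq [10], who notes that the scalar argument gives no count in higher dimensions. Discrete models with several bands or without periodicity are treated in [4, 7]. In higher dimensions, interface modes are constructed in [3, 18, 20] for small perturbations of media with Dirac points. Those results complement ours and are not implied by them. Correspondences based on a dislocation parameter or on transport along the interface appear in [8, 9, 13, 18].

We also use several known tools. Fliss [11] observed that mirror symmetry makes the half-space Dirichlet problem well posed in a gap, and the propagation operator in Section 2.4 comes from [15]. Counting eigenvalues by the Morse index of a Dirichlet-to-Neumann map goes back to Friedlander [12]; see also [6]. For relative Morse indices see [1], and for parity counts as integer bulk invariants see [2, 14].

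Section 2 defines and computes the bulk index. Section 3 proves the bulk-interface correspondence. Section 4 counts interface modes at a fixed contrast, and Section 5 treats their stability.

## 2 Impedance operator and bulk index

In this section we fix the setting, construct the impedance operator in a gap, and relate its index to the Bloch modes.

### 2.1 Mirror-symmetric media

Points of $\mathbb R\times\Omega$ are written $(x,y)$. We treat three settings.

- **(A)** $\Omega$ is a point, $u$ takes values in $\mathbb C^d$, and $D=d/dx$.
- **(B)** $u$ is scalar and $D=\nabla$. Either $\Omega$ is a bounded Lipschitz domain with Dirichlet or Neumann walls, or it is a unit cube with quasi-periodic conditions of momentum $k_\parallel$.
- **(C)** $u$ takes values in $\mathbb C^3$ and $D=\operatorname{curl}$. Here $\Omega=(0,1)^2$, with quasi-periodic conditions of any momentum $k_\parallel$.

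In (B) and (C) we put $d=\infty$. The coefficients $\varepsilon,\mu$ are measurable Hermitian matrices of the appropriate sizes, bounded and uniformly positive definite. For an interval $J$, let $H(J)$ be the space of fields with $u,Du\in L^2(J\times\Omega)$ that satisfy the Dirichlet or quasi-periodic lateral conditions, if any. Set

$$(u,w)=\int\varepsilon u\cdot\bar w,\qquad \|u\|^2=(u,u),\qquad q_E(u,w)=\int\mu^{-1}Du\cdot\overline{Dw}-E(u,w).$$

The self-adjoint operator $\mathcal L$ is defined by $q_0$ on $H(\mathbb R)$. If $\chi(x)$ is real and Lipschitz and $\chi'$ vanishes outside $J$, the product rule gives

$$|q_E(\chi u,w)-q_E(u,\chi w)|\le C\|\chi'\|_\infty\|u\|_{H(J)}\|w\|_{H(J)}. \tag{2.1}$$

Let $S'=1$ in (A) and $S'=\operatorname{diag}(-1,1,\dots,1)$ in (B) and (C). Let $S=1$ in (A) and (B), and $S=S'$ in (C). The medium is *mirror symmetric* if

$$\varepsilon(-x,y)=S\varepsilon(x,y)S,\qquad \mu(-x,y)=S'\mu(x,y)S'.$$

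The reflection $Ru(x,y)=Su(-x,y)$ then preserves $q_E$. A field is *even* if $Ru=u$ and *odd* if $Ru=-u$. Every medium on a half-cylinder has a unique mirror-symmetric extension. *Periodic* means periodic in $x$ with period one, and we use standard Floquet-Bloch theory [17]. A *gap* is any interval $I=(a,b)$, with $0\le a<b<\infty$, that is disjoint from $\sigma(\mathcal L)$.

Let $\tau_xu$ be the trace of $u$ on $\{x\}\times\Omega$, which in (C) means the tangential trace. Write

$$\tau=\tau_0,\qquad H=H(0,\infty),\qquad H_0=\{u\in H:\tau u=0\},\qquad V=\tau H.$$

The Hilbert space $V$ has dimension $d$ and does not depend on the medium. Its inner product is denoted by $\langle\cdot,\cdot\rangle$. Fields on adjacent intervals can be glued exactly when their traces agree. Hence the even fields in $H(\mathbb R)$ restrict onto $H$, and the odd fields restrict onto $H_0$.

In (C), Fourier series in $y$ give $V=G\oplus Z$, where $G=\nabla_yH^{1/2}$ and $Z$ consists of the divergence-free tangential fields in $H^{1/2}$. We choose the inner product so that $G\perp Z$. We use two standard facts, which also follow from Fourier series.

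- **(F1)** Each $f\in Z$ is the trace of a field $F\in H^1$, and each $f\in G$ is the trace of $\nabla\psi$ for a function $\psi\in H^1$. Both extensions can be chosen supported in $x\le1$, linear and continuous in $f$.
- **(F2)** Each $w\in H(0,L)$ with zero trace on both faces can be written $w=F+\nabla\varphi$. Here $F,\varphi\in H^1$ depend linearly and continuously on $w$, and $\varphi$ vanishes on both faces.

In (A) and (B) we set $G=\{0\}$ and $Z=V$.

### 2.2 The relative Morse index

Let $K$ be a bounded self-adjoint operator on a Hilbert space, and write $K[f]=\langle Kf,f\rangle$. Call $K$ *essentially negative* on a closed subspace $G$ if $\limsup K[f_l]<0$ for every weakly null sequence of unit vectors in $G$. Equivalently, the compression of $K$ to $G$ is uniformly negative modulo a compact operator. *Essentially positive* is defined in the same way.

Let $\Pi$ be the spectral projection of $K$ for $(-\infty,0)$, so that $-K[g]\le\|K\|\|\Pi g\|^2$. If $K$ is essentially negative on $G$, this shows that $\Pi:G\to\operatorname{Ran}\Pi$ has finite-dimensional kernel and closed range. Define

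$$\nu(K;G)=-\operatorname{ind}(\Pi:G\to\operatorname{Ran}\Pi).$$

For $G=\{0\}$ this is the Morse index, the largest dimension of a subspace on which $K$ is negative definite.

The index of a semi-Fredholm operator is unchanged by small perturbations [16, Theorem IV.5.17], and nearby projections map each other's ranges isomorphically. Therefore $\nu(K;G)$ is constant along continuous paths of invertible operators that are essentially negative on $G$. For invertible $K$ it depends only on the form of $K$ and not on the inner product, because two equivalent inner products are joined by a segment along which $\Pi$ varies continuously.

Let $\mathcal C$ be the set of bounded self-adjoint operators on $V$ that are essentially negative on $G$ and essentially positive on $Z$. It is an open convex cone, stable under compact self-adjoint perturbations. Every $K\in\mathcal C$ is Fredholm, since

$$\operatorname{Re}\langle K(z+g),z-g\rangle=K[z]-K[g]\qquad(z\in Z,\ g\in G)$$

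rules out a weakly null sequence of unit vectors with $Kf_l\to0$. The cokernel of $\Pi|_G$ is $\operatorname{Ran}\Pi\cap Z$, which is finite-dimensional because $K\le0$ there. Thus $\nu(K):=\nu(K;G)$ is an integer. Put $\nu_0(K)=\dim\ker K$.

**Lemma 2.1.** *Let $K\in\mathcal C$.*

1. *Every self-adjoint $\tilde K$ close to $K$ satisfies*
$$\nu(K)\le\nu(\tilde K)\le\nu(\tilde K)+\nu_0(\tilde K)\le\nu(K)+\nu_0(K).$$
2. *Let $K(t)$ be an analytic self-adjoint family with $K(0)=K$ and with $K'(0)$ negative definite on $\ker K$. For small $t>0$ the operators $K(\pm t)$ are invertible, and*
$$\nu(K(-t))=\nu(K),\qquad \nu(K(t))=\nu(K)+\nu_0(K).$$

**Proof.** Choose $\delta>0$ with $\sigma(K)\cap[-\delta,\delta]\subset\{0\}$. The spectral projection of $\tilde K$ for $(-\infty,-\delta)$ is close to $\Pi$, so its restriction to $G$ has the same index. In $(-\delta,\delta)$ the operator $\tilde K$ has exactly $\nu_0(K)$ eigenvalues, and $\nu(\tilde K)-\nu(K)$ counts the negative ones. This proves (1). In (2), these eigenvalues have negative derivatives at $t=0$ by first-order perturbation theory. ∎

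### 2.3 The impedance operator in a gap

Let $I$ be a gap of a mirror-symmetric medium and let $E\in I$. The form $q_E$ is invertible on $H(\mathbb R)$, in the sense that it defines an isomorphism onto the antidual. Even and odd fields are $q_E$-orthogonal. Hence the half-cylinder form, also denoted by $q_E$, is invertible on both $H$ and $H_0$.

For $f\in V$ there is thus a unique $P(E)f\in H$ with trace $f$ that is $q_E$-orthogonal to $H_0$. Define the *impedance operator* $\Lambda(E)$ on $V$ by

$$\langle\Lambda(E)f,\tau w\rangle=q_E(P(E)f,w),\qquad w\in H. \tag{2.2}$$

It is analytic in $E$, and it is norm continuous in $\varepsilon,\mu\in L^\infty$ as long as $E$ stays in a gap.

**Lemma 2.2.** *For $E\in I$ the following hold.*

1. *$\Lambda(E)$ is self-adjoint and invertible, and $\frac{d}{dE}\Lambda(E)[f]=-\|P(E)f\|^2$.*
2. *$\Lambda(E)\in\mathcal C$.*
3. *In setting (C), the operator $\tau_1P(E)$ is compact on $V$.*

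**Proof.** (1) The splitting $H=H_0\oplus P(E)V$ is $q_E$-orthogonal, and $\Lambda(E)$ represents $q_E$ on the second summand. So it is self-adjoint and invertible. By (2.2),

$$\langle(\Lambda(E)-\Lambda(E'))f,g\rangle=-(E-E')\,(P(E)f,P(E')g),$$

which gives the derivative.

(2) Let $f_l$ be a weakly null sequence of unit vectors and let $u_l=P(E)f_l$. Then $u_l\rightharpoonup0$ in $H$ and $\|u_l\|_H\ge c>0$. Apply (2.1) with $\chi=\min(x/L,1)$, $u=u_l$ and $w\in H_0$. Since $q_E(u_l,\chi w)=0$ and $q_E$ is invertible on $H_0$, we get $\|\chi u_l\|_H\le C/L$. In particular,

$$\|u_l\|_{H(L,\infty)}\le C/L. \tag{2.3}$$

In (A) and (B), Rellich's theorem and (2.3) give $u_l\to0$ in $L^2$. Hence

$$\liminf\Lambda(E)[f_l]=\liminf q_{-1}(u_l,u_l)>0. \tag{2.4}$$

In (C), testing with gradients gives $\operatorname{div}\varepsilon u_l=0$. We first record a consequence of (F2). Suppose that $w_l\rightharpoonup0$ in the space $H(J)$ of a bounded slab, with zero trace on both faces, and that $\operatorname{div}\varepsilon w_l\to0$ in $H^{-1}$. Then

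$$\|w_l\|^2=(w_l,F_l)+(w_l,\nabla\varphi_l)\to0, \tag{2.5}$$

because $F_l\to0$ in $L^2$ by Rellich's theorem. For any cutoff $\chi(x)$, the function $\operatorname{div}(\varepsilon\chi u_l)=\nabla\chi\cdot\varepsilon u_l$ is weakly null in $L^2$. It therefore tends to zero in $H^{-1}$ of the slab.

For $L\ge1$, let $\chi_L$ equal $1$ on $[0,L]$, vanish on $[2L,\infty)$, and be linear in between.

Suppose $f_l\in Z$. The extensions $F_l$ in (F1) tend to zero in $L^2$, so (2.5) applies to $\chi_Lu_l-F_l$. With (2.3) this gives $u_l\to0$ in $L^2$, and (2.4) follows.

Suppose $f_l\in G$. Take $\psi_l$ from (F1) and use (F2) on $(0,2L)$ to write $\chi_Lu_l-\nabla\psi_l=F_l+\nabla\varphi_l$. Extended by zero, $F_l$ belongs to $H_0$. It tends to zero in $L^2$, and $\operatorname{curl}F_l=\operatorname{curl}(\chi_Lu_l)$. The identity $q_E(u_l,F_l)=0$ then gives

$$\limsup\int\chi_L|\operatorname{curl}u_l|^2\le C/L .$$

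As $L$ is arbitrary, $\operatorname{curl}u_l\to0$ in $L^2$ by (2.3). Therefore $\limsup\Lambda(E)[f_l]=-E\liminf\|u_l\|^2<0$.

(3) Let $f_l$ and $u_l$ be as in (2), and let $\zeta$ be a cutoff supported in $[\frac12,\frac52]$ and equal to $1$ on $[1,2]$. By (2.5), $\zeta u_l\to0$ in $L^2$. Testing with $\zeta^2u_l$ gives $\zeta\operatorname{curl}u_l\to0$. Thus $u_l\to0$ in $H(1,2)$, and $\tau_1u_l\to0$. ∎

**Definition 1.** The *bulk index* of the medium in the gap $I$ is $n=\nu(\Lambda(E))$.

By Lemma 2.2 it does not depend on $E\in I$. In (A) and (B) it is the number of negative eigenvalues of $\Lambda(E)$, so $0\le n\le d$.

### 2.4 Bulk index and parity of the Bloch modes

Suppose now that the medium is also periodic. For $k\in\{0,\pi\}$, let $N_k^+$ and $N_k^-$ be the numbers of linearly independent even and odd Bloch modes with wavenumber $k$ and energy below $I$. In (C) we count only modes with $\operatorname{div}\varepsilon u=0$.

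**Theorem 2.3.** *The bulk index of a periodic mirror-symmetric medium is*

$$n=N_0^+-N_\pi^-.$$

**Proof.** Fix $E\in I$ and drop it from the notation. Let $T=\tau_1P$. By periodicity $(Pf)(\cdot+1)=PTf$, so

$$\sum_{j\ge0}\|T^jf\|^2\le C\|Pf\|_H^2\le C\|f\|^2 .$$

The powers of $T$ are therefore bounded, and $(j+1)\|T^jf\|^2\le C\sum_{i\le j}\|T^if\|^2\le C\|f\|^2$. Thus the spectral radius of $T$ is less than one.

Let $q^c$ denote the form $q_E$ on the cell $(0,1)$. Subtracting (2.2) on $(1,\infty)$ from (2.2) on $(0,\infty)$ gives

$$q^c(Pf,w)=\langle\Lambda f,\tau_0w\rangle-\langle\Lambda Tf,\tau_1w\rangle,\qquad w\in H(0,1). \tag{2.6}$$

The reflection $\tilde Ru(x,y)=Su(1-x,y)$ preserves $q^c$, so the form $q^c(Pf,\tilde RPg)$ is Hermitian. By (2.6) it is represented by $T^*\Lambda-\Lambda T$, which is skew-adjoint. Hence $\Lambda T=T^*\Lambda$. It follows that the operators

$$\Lambda^{(t)}=\Lambda(1-tT)(1+tT)^{-1},\qquad 0\le t\le1,$$

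are self-adjoint and invertible. They are essentially negative on $G$. This is vacuous in (A) and (B), and in (C) they are compact perturbations of $\Lambda$ by Lemma 2.2(3). Consequently $\nu(\Lambda^{(1)};G)=n$.

Let $X$ be the $\tilde R$-invariant subspace of $H(0,1)$, and let $X_0=\{u\in X:\tau u=0\}$. These are the restrictions of the even periodic fields and of the odd antiperiodic fields, respectively. The field $v_f=Pf+\tilde RPf$ lies in $X$ and has trace $(1+T)f$. By (2.6),

$$q^c(v_f,w)=2\langle\Lambda(1-T)f,\tau w\rangle,\qquad w\in X.$$

Since $1+T$ is invertible, we obtain a $q^c$-orthogonal splitting $X=X_0\oplus X_1$ with $X_1=\{v_f:f\in V\}$. The trace identifies $q^c|_{X_1}$ with $2\Lambda^{(1)}$.

In (A) and (B), the Morse indices of $q^c$ on $X$ and $X_0$ are $N_0^+$ and $N_\pi^-$. Hence $N_0^+=N_\pi^-+n$.

In (C), let $\mathcal G\subset X$ consist of the gradients of $H^1$ functions invariant under $x\mapsto1-x$. Then $\tau\mathcal G=G$, and $\mathcal G_0=\mathcal G\cap X_0$ consists of the gradients of those functions that vanish at $x=0$. The form $q^c$ is invertible on $X$ and on $X_0$, because $E$ lies in a gap. For the inner product $q_{-1}$, its negative spectral subspace in $X$ is the direct sum of $\mathcal G$ and the span of the $N_0^+$ Bloch modes. The same holds in $X_0$ with $\mathcal G_0$ and $N_\pi^-$. Thus

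$$\nu(q^c|_X;\mathcal G)=N_0^+,\qquad \nu(q^c|_{X_0};\mathcal G_0)=N_\pi^- .$$

Now give $X$ an inner product for which $X_0\perp X_1$ and $\tau:X_1\to V$ is unitary. The negative spectral projection becomes $\Pi=\Pi_0\oplus\Pi_1$. It maps the first of the exact sequences

$$0\to\mathcal G_0\to\mathcal G\xrightarrow{\ \tau\ }G\to0,\qquad 0\to\operatorname{Ran}\Pi_0\to\operatorname{Ran}\Pi\xrightarrow{\ \tau\ }\operatorname{Ran}\Pi_1\to0$$

to the second. The Fredholm index is additive in such a diagram, so again $N_0^+=N_\pi^-+n$. ∎

**Remark 1.** In (A) and (B), suppose that $m$ bands lie below $I$. Their total Zak phase $\Theta$ satisfies $e^{i\Theta}=(-1)^{N_0^-+N_\pi^-}$ [2, 14, 23]. Since $N_0^+=m-N_0^-$, we get $(-1)^n=(-1)^me^{i\Theta}$. The Zak phase thus records only the parity of $n$.

**Remark 2.** Translating the medium by half a period preserves parities at $k=0$ and reverses them at $k=\pi$. The index $n'$ of the translated medium therefore satisfies $n-n'=N_\pi^+-N_\pi^-$. In particular, $n\ne n'$ whenever $N_\pi^++N_\pi^-$ is odd.

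## 3 Interface modes induced by the bulk indices

In this section we consider two mirror-symmetric media $(\varepsilon_j,\mu_j)$, $j=1,2$, in any one of the three settings. They have a common gap $I=(a,b)$, impedance operators $\Lambda_j$ and bulk indices $n_j$. For $s>0$, let $\mathcal A_s$ be the operator (1.1) with coefficients

$$(\varepsilon,\mu)=\begin{cases}(\varepsilon_1,\mu_1),&x<0,\\ (s\varepsilon_2,\,s^{-1}\mu_2),&x>0.\end{cases}$$

The ordinary junction is $s=1$. An *interface mode* is an eigenfunction of $\mathcal A_s$ with eigenvalue in $I$. Set

$$K(E,s)=\Lambda_1(E)+s\Lambda_2(E)\in\mathcal C .$$

**Lemma 3.1.** *An energy $E\in I$ belongs to $\sigma(\mathcal A_s)$ if and only if $K(E,s)$ has a nontrivial kernel. Moreover, $\dim\ker(\mathcal A_s-E)=\nu_0(K(E,s))$.*

**Proof.** Reflecting the left half identifies $H(\mathbb R)$ with the pairs in $H\times H$ whose traces agree. This space is the direct sum of $H_0\times H_0$ and $\{(P_1(E)f,P_2(E)f):f\in V\}$. The two summands are orthogonal for the form of $\mathcal A_s-E$. This form is invertible on the first summand, and on the second it is represented by the Fredholm operator $K(E,s)$. ∎

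**Theorem 3.2.** *There are continuous functions $\lambda_i:(0,\infty)\to[a,b]$, $i\in\mathbb Z$, with $\lambda_i\le\lambda_{i+1}$ and the following properties.*

1. *For every $s$, the spectrum of $\mathcal A_s$ in $I$ is discrete. Counted with multiplicity, it consists of those $\lambda_i(s)$ that lie in $I$.*
2. *The limits of the branches are*
$$\lim_{s\to0}\lambda_i(s)=\begin{cases}a,&i\le n_1,\\ b,&i>n_1,\end{cases}\qquad\quad \lim_{s\to\infty}\lambda_i(s)=\begin{cases}a,&i\le n_2,\\ b,&i>n_2.\end{cases}$$

*Thus exactly $|n_1-n_2|$ branches run from one end of $I$ to the other. They run upwards if $n_1>n_2$ and downwards if $n_1<n_2$. In particular, for every $E\in I$,*

$$\sum_{s>0}\dim\ker(\mathcal A_s-E)\ge|n_1-n_2| .$$

**Proof.** Write $\nu(E,s)$ and $\nu_0(E,s)$ for $\nu$ and $\nu_0$ of $K(E,s)$. By Lemma 2.2(1), $\partial_EK[f]<0$ for $f\ne0$. Lemma 2.1(2) then shows that, for fixed $s$, the energies with $\nu_0(E,s)>0$ are isolated. It also shows that $\nu(\cdot,s)$ is a nondecreasing, left-continuous step function whose jump at $E$ is $\nu_0(E,s)$. Define

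$$\lambda_i(s)=\inf\big(\{E\in I:\nu(E,s)\ge i\}\cup\{b\}\big).$$

For $E\in I$ we obtain

$$\lambda_i(s)<E\iff i\le\nu(E,s),\qquad \lambda_i(s)\le E\iff i\le\nu(E,s)+\nu_0(E,s). \tag{3.1}$$

Exactly $\nu_0(E,s)$ of the numbers $\lambda_i(s)$ therefore equal $E$, and (1) follows from Lemma 3.1. By (3.1) and Lemma 2.1(1), the sets $\{s:\lambda_i(s)<E\}$ and $\{s:\lambda_i(s)>E\}$ are open for every $E\in I$. Hence $\lambda_i$ is continuous.

Fix $E\in I$. As $s\to0$, the operator $K(E,s)$ converges to $\Lambda_1(E)$, which is invertible. So $\nu(E,s)=n_1$ and $\nu_0(E,s)=0$ for small $s$. By (3.1), $\lambda_i(s)<E$ for $i\le n_1$, and $\lambda_i(s)>E$ for $i>n_1$. Since $E$ is arbitrary, this gives the first limit. The second follows in the same way from $s^{-1}K(E,s)\to\Lambda_2(E)$. The last assertion follows from the intermediate value theorem. ∎

**Remark 3.** The theorem says that the spectral flow of $\mathcal A_s$ through each $E\in I$ is $n_1-n_2$. It detects interface modes that the Zak phase misses. For example, two media with the same number of bands below $I$ and with $n_1-n_2=2$ have equal total Zak phases.

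## 4 The number of interface modes at a fixed contrast

In this section we work in settings (A) and (B). A branch $\lambda_i$ may leave the gap at a finite contrast. We show that bounded solutions at the ends of the gap can prevent this.

### 4.1 Behavior of the impedance at the band edges

Consider one mirror-symmetric medium and let $\theta\in\{a,b\}$. A *band-edge mode* at $\theta$ is a weak solution of $\mathcal Lu=\theta u$ on $\mathbb R\times\Omega$ with $\sup_j\|u\|_{H(j,j+1)}<\infty$. Bloch modes of energy $\theta$ are examples. The *flux* $\phi u\in V$ is defined by

$$\langle\phi u,\tau w\rangle=q_\theta(u,w)\qquad\text{for all }w\in H\text{ of bounded support}.$$

Even modes have $\phi u=0$, and odd modes have $\tau u=0$. Put

$$e(\theta)=\dim\{\tau u: u\text{ even}\},\qquad o(\theta)=\dim\{\phi u:u\text{ odd}\},$$

where $u$ ranges over the band-edge modes at $\theta$. In (A), these are just the dimensions of the spaces of even and odd band-edge modes.

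**Lemma 4.1.** *Let $W\subset V$ be finite-dimensional. As $E\to\theta$ in $I$, the following limits hold uniformly for unit vectors $f\in W$.*

1. *If $W$ consists of fluxes of odd modes at $\theta$, then $\Lambda(E)[f]$ tends to $+\infty$ for $\theta=a$ and to $-\infty$ for $\theta=b$.*
2. *If $W$ consists of traces of even modes at $\theta$, then $\Lambda(E)^{-1}[f]$ tends to $-\infty$ for $\theta=a$ and to $+\infty$ for $\theta=b$.*

*In particular,*

$$e(a),\,o(b)\le n,\qquad o(a),\,e(b)\le d-n. \tag{4.1}$$

**Proof.** We use a cutoff argument of Shnol type. Let $u$ be a band-edge mode at $\theta$, let $f\in V$, and put $v=P(E)f$. Testing the equation for $v$ with $\min(x,1)^2v$ gives $\|v\|_{H(1,\infty)}\le C\|v\|$, uniformly for $E\in I$.

Assume $|E-\theta|\le1$, and take the cutoff $\chi_L$ from the proof of Lemma 2.2 with $L=|E-\theta|^{-1}$. Since $\|u\|_{H(0,2L)}\le CL^{1/2}$, estimate (2.1) yields

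$$
\begin{aligned}
|\langle\phi u,f\rangle-\langle\tau u,\Lambda(E)f\rangle|&=|q_\theta(u,\chi_Lv)-q_E(\chi_Lu,v)|\\
&\le C\big(L^{-1/2}+|E-\theta|L^{1/2}\big)\|v\|\le C|E-\theta|^{1/2}\|v\| .
\end{aligned}\tag{4.2}
$$

In case (1), apply (4.2) to odd modes whose fluxes form an orthonormal basis of $W$. By Lemma 2.2(1),

$$-\frac d{dE}\Lambda(E)[f]=\|P(E)f\|^2\ge\frac{c\|f\|^2}{|E-\theta|},\qquad f\in W.$$

In case (2), apply (4.2) to even modes whose traces form such a basis, with $\Lambda(E)^{-1}f$ in place of $f$. This gives

$$\frac d{dE}\Lambda(E)^{-1}[f]=\|P(E)\Lambda(E)^{-1}f\|^2\ge\frac{c\|f\|^2}{|E-\theta|},\qquad f\in W.$$

Integration in $E$ proves the four limits. Finally, the negative and positive spectral subspaces of $\Lambda(E)^{\pm1}$ have dimensions $n$ and $d-n$, which gives (4.1). ∎

### 4.2 Optimal bounds

Let $\mathcal N(s)$ be the number of eigenvalues of $\mathcal A_s$ in $I$, counted with multiplicity. Reflecting the junction exchanges the two media and replaces $s$ by $1/s$, so we may assume $n_1\ge n_2$. With subscripts indicating the medium, set

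$$h_a=\max\{e_1(a)-n_2,\ o_2(a)+n_1-d\},\qquad h_b=\max\{o_1(b)-n_2,\ e_2(b)+n_1-d\}.$$

In setting (B), the entries containing $d$ are omitted here and in (4.3).

**Theorem 4.2.** *Let $n_1\ge n_2$. For every $s>0$,*

$$h_a+h_b-(n_1-n_2)\ \le\ \mathcal N(s)\ \le\ \min\{n_1+n_2,\ 2d-n_1-n_2\}. \tag{4.3}$$

**Proof.** Fix $s$. The operator $K=K(E,s)$ is positive on the intersection of the positive spectral subspaces of $\Lambda_1$ and $\Lambda_2$, so $0\le\nu(K)\le n_1+n_2$. In (A), the negative subspaces give in addition $n_1+n_2-d\le\nu(K)\le d$. Hence $\nu(\cdot,s)$ has finitely many jumps. For $E$ near $a$ or near $b$, the operator $K$ is invertible and $\nu(K)$ has a constant value $\nu_a$ or $\nu_b$. We have $\mathcal N(s)=\nu_b-\nu_a$, and the upper bound follows.

For the lower bound, put $K^\sharp=\Lambda_1^{-1}+s^{-1}\Lambda_2^{-1}$. The subspaces

$$\{(f,f):f\in V\}\qquad\text{and}\qquad\{(\Lambda_1^{-1}g,\,-s^{-1}\Lambda_2^{-1}g):g\in V\}$$

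of $V\oplus V$ are orthogonal for the form $\Lambda_1\oplus s\Lambda_2$. On them this form equals $K[f]$ and $K^\sharp[g]$, respectively. Orthogonal subspaces on which a form has the same definite sign are independent, and the form has that sign on their sum. Therefore

$$\nu(K)+\nu(K^\sharp)\le n_1+n_2,\qquad \nu(-K)+\nu(-K^\sharp)\le2d-n_1-n_2, \tag{4.4}$$

where the second inequality is used only in (A).

Each $\Lambda_j$ decreases in $E$, and each $\Lambda_j^{-1}$ increases. So near $b$, $\Lambda_2$ is bounded above and $\Lambda_1^{-1}$ is bounded below. Near $a$, $\Lambda_2^{-1}$ is bounded above and $\Lambda_1$ is bounded below. Lemma 4.1 now gives

$$
\begin{aligned}
&\nu(K)\ge o_1(b), &&\nu(-K^\sharp)\ge e_2(b) &&\text{near } b,\\
&\nu(K^\sharp)\ge e_1(a), &&\nu(-K)\ge o_2(a) &&\text{near } a,
\end{aligned}
$$

where the second column is used only in (A). In that setting $\nu(-K)=d-\nu(K)$ near both ends. Combining these inequalities with (4.4), we find

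$$\nu_b\ge\max\{o_1(b),\ e_2(b)+n_1+n_2-d\}=n_2+h_b,$$

$$\nu_a\le\min\{n_1+n_2-e_1(a),\ d-o_2(a)\}=n_1-h_a .$$

Subtracting proves the lower bound. ∎

**Corollary 4.3.** *Let $d=1$. Suppose that at each end of $I$ at least one of the two media has a nonzero band-edge mode. Then $\mathcal N(s)=|n_1-n_2|$ for every $s>0$.*

**Proof.** If $n_1=n_2$, the upper bound in (4.3) is zero. Otherwise $n_1=1$ and $n_2=0$, and (4.1) gives $o_1(a)=e_2(a)=e_1(b)=o_2(b)=0$. The even and odd parts of a band-edge mode are band-edge modes. The hypothesis therefore gives $h_a=h_b=1$, and both bounds equal one. ∎

For periodic scalar media, the hypothesis holds when $I$ is the intersection of two band gaps. The index $\gamma$ of [19] is the parity of the Bloch mode at the bottom of the band gap, so $\gamma=2n-1$ by (4.1). Corollary 4.3 thus contains the existence theorem of [19] and the uniqueness theorem of [21], and it does not require periodicity.

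The next result shows that neither bound can be improved in terms of the data it involves.

**Proposition 4.4.** *Let $0<a<b$ and $0\le n_2\le n_1\le d<\infty$. Let $e_j(\theta),o_j(\theta)$ be any nonnegative integers satisfying (4.1) for $j=1,2$. There are periodic mirror-symmetric media in setting (A) with these data and with*

$$\mathcal N(1)=\max\{0,\ h_a+h_b-(n_1-n_2)\}.$$

*The upper bound in (4.3) is also attained for every choice of $d,n_1,n_2$.*

**Proof.** Consider a scalar medium with $\varepsilon\mu=c^{-2}$, made of two alternating layers of thickness $\frac12$ whose permittivities have ratio $\eta>1$. The trace of its transfer matrix over one period is

$$2-(2+\eta+\eta^{-1})\sin^2\!\big(\sqrt E/2c\big).$$

In the variable $\sqrt E$, the first gap is centered at $\pi c$. Its half-width takes every value in $(0,\pi c)$ as $\eta$ varies. So every interval $(a',b')$ with $0<a'<b'$ is the first gap of such a medium. By Remark 2, the two choices of mirror center give the indices $0$ and $1$.

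We take diagonal media built from these scalar components, so that all counts add over the channels. Divide the channels into three groups:

- $C_-$ has $n_2$ channels, with index $1$ on both sides.
- $C_0$ has $n_1-n_2$ channels, with index $1$ on the left and $0$ on the right.
- $C_+$ has $d-n_1$ channels, with index $0$ on both sides.

Each component is given a gap containing $I$. We may choose freely whether that gap ends at $a$, and whether it ends at $b$. By (4.1), a component whose gap ends at $a$ contributes one to $e_j(a)$ if its index is $1$, and one to $o_j(a)$ if its index is $0$. At $b$ the parities are reversed. A gap that extends past an endpoint contributes nothing there.

Realize $e_1(a)$ using $C_-$ first and $o_2(a)$ using $C_+$ first, and place each excess in the first channels of $C_0$. Realize $o_1(b)$ and $e_2(b)$ in the same way, with each excess in the last channels of $C_0$. The other four numbers involve only $C_\pm$. Then the common gap of a channel in $C_0$ ends at $a$ for the first $\max(h_a,0)$ channels, and it ends at $b$ for the last $\max(h_b,0)$. Since $h_a,h_b\le n_1-n_2$, it equals $I$ for exactly $\max\{0,h_a+h_b-(n_1-n_2)\}$ channels.

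By Corollary 4.3, each of these channels has one interface mode, and the channels in $C_\pm$ have none. Every other channel in $C_0$ has a single eigenvalue in a common gap strictly larger than $I$. By Theorem 3.2, we can move this eigenvalue out of $I$ by rescaling the contrast in that channel. The rescaling changes none of the data.

For the upper bound, arrange the indices so that they differ in $\min\{n_1+n_2,2d-n_1-n_2\}$ channels, and give every component the gap $I$. Corollary 4.3 gives one mode in each of these channels. ∎

### 4.3 The first band gap in higher dimensions

Consider a periodic mirror-symmetric medium in setting (B). We define three eigenvalues of $\mathcal L$ on the half-cell $(0,\frac12)\times\Omega$:

- $\alpha$ is the lowest one with Neumann data at $x=0$ and Dirichlet data at $x=\frac12$.
- $\beta$ is the lowest one with Dirichlet data at $x=0$ and Neumann data at $x=\frac12$.
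- $\kappa$ is the second one with Neumann data on both faces.

By reflection, $\alpha$ and $\beta$ are the lowest even and odd Bloch energies at $k=\pi$, and $\kappa$ is the second even Bloch energy at $k=0$.

**Lemma 4.5.** *The first band ends at $\min(\alpha,\beta)$, and the second begins at $\min\{\kappa,\max(\alpha,\beta)\}$. If the gap between them is open, its index is $1$ when $\alpha<\beta$ and $0$ when $\beta<\alpha$.*

**Proof.** Let $E_1(k)\le E_2(k)$ be the first two band functions. We use Dirichlet-Neumann bracketing on the cells $(0,1)$ and $(-\frac12,\frac12)$, splitting each problem by parity about the center of the cell.

The lowest Dirichlet eigenvalues of the two cells are $\beta$ and $\alpha$. Their second Neumann eigenvalues are $\min(\kappa,\alpha)$ and $\min(\kappa,\beta)$. Hence, for all $k$,

$$E_1(k)\le\min(\alpha,\beta),\qquad E_2(k)\ge\min\{\kappa,\max(\alpha,\beta)\}.$$

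Both bounds are attained at $k=0$ or $k=\pi$. If the gap is open, then $N_0^+=1$, and $N_\pi^-$ equals $0$ or $1$ according as $\alpha<\beta$ or $\beta<\alpha$. Theorem 2.3 gives the index. ∎

**Theorem 4.6.** *Let two periodic mirror-symmetric media in setting (B) satisfy*

$$\beta_2\le\alpha_1<\beta_1\le\min(\alpha_2,\kappa_2),\qquad \beta_1<\kappa_1 .$$

*Then $I=(\alpha_1,\beta_1)$ is the intersection of their first band gaps. For every $s>0$, the operator $\mathcal A_s$ has exactly one eigenvalue in $I$, and it is simple. This eigenvalue is an increasing homeomorphism from $(0,\infty)$ onto $I$.*

**Proof.** Lemma 4.5 identifies $I$ and gives $n_1=1$, $n_2=0$.

The half-cell eigenfunction for $\alpha_1$ extends by reflections to an even band-edge mode. If its trace at $x=0$ vanished, it would be a trial function for $\beta_1$ with Rayleigh quotient $\alpha_1<\beta_1$. This is impossible, so $e_1(a)\ge1$.

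The eigenfunction for $\beta_1$ extends to an odd band-edge mode. If its flux vanished, $\beta_1$ would be an eigenvalue with Neumann data on both faces. But the first such eigenvalue is at most $\alpha_1$, and the second is $\kappa_1>\beta_1$. So $o_1(b)\ge1$.

Theorem 4.2 now gives $\mathcal N(s)=1$. Since $0\le\nu(E,s)\le1$, the eigenvalue is $\lambda_1(s)$. By Theorem 3.2 it is continuous and tends to $a$ and $b$ at the two ends of $(0,\infty)$. At $E=\lambda_1(s)$ we have $K(E,s)\ge0$ by (3.1). As $\Lambda_2(E)$ is uniformly positive, so is $K(E,s')$ for $s'>s$. Hence $\lambda_1(s')>E$ by (3.1). ∎

**Corollary 4.7.** *Let a periodic mirror-symmetric medium in setting (B) have an open first gap, and assume $\max(\alpha,\beta)<\kappa$. Join it to its translate by half a period. Then that gap contains exactly one interface eigenvalue for every $s>0$.*

*The assumption $\max(\alpha,\beta)<\kappa$ holds for every square or cubic lattice crystal at $k_\parallel=0$ whose coefficients are scalar and satisfy*

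$$\sup\varepsilon\,\sup\mu<4\inf\varepsilon\,\inf\mu .$$

**Proof.** The translation exchanges $\alpha$ and $\beta$ and preserves $\kappa$. So Theorem 4.6 applies, after exchanging the two sides if necessary. For $\varepsilon=\mu=1$ and $k_\parallel=0$ we have $\alpha=\beta=\pi^2$ and $\kappa=4\pi^2$. The min-max principle then gives

$$\max(\alpha,\beta)\le\frac{\pi^2}{\inf\varepsilon\inf\mu}<\frac{4\pi^2}{\sup\varepsilon\sup\mu}\le\kappa .\qquad∎$$

This extends the one-dimensional dislocation result of [21], in the first gap, to every dimension. It places no restriction on the shape of the inclusions beyond mirror symmetry.

**Remark 4.** The condition on $\kappa$ cannot be dropped, so the criterion of [19] does not carry over unchanged to two dimensions. Take the layered medium from the proof of Proposition 4.4 with $c=1$, and let $(a,b)$ be its first gap. Its half-period dislocation at $s=1$ has one eigenvalue $E_*\in(a,b)$.

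Extend both media to the strip $\mathbb R\times(0,w)$ with Neumann walls, where $a<\pi^2/w^2<E_*$. Since $\varepsilon\mu=1$, each operator is the sum of its one-dimensional counterpart and $-\partial_y^2$. The two strip media have the same first gap $(a,\pi^2/w^2)$, and their first bands have different Zak phases. Yet their junction has no spectrum in this gap.

## 5 Stability of interface modes

In this section we return to all three settings. Let $\rho>1$ satisfy $\rho^4a<b$. Replace the coefficients on each half-cylinder by arbitrary measurable Hermitian coefficients with

$$\rho^{-1}\varepsilon_j\le\tilde\varepsilon_j\le\rho\,\varepsilon_j,\qquad \rho^{-1}\mu_j\le\tilde\mu_j\le\rho\,\mu_j . \tag{5.1}$$

The perturbation need not be local, periodic in $x$, or symmetric. Denote the perturbed junction by $\tilde{\mathcal A}_s$, and put $\tilde I=(\rho^2a,\rho^{-2}b)$.

**Theorem 5.1.** *Assume (5.1).*

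1. *Theorem 3.2 holds for $\tilde{\mathcal A}_s$ in $\tilde I$, with the same integers $n_1$ and $n_2$.*
2. *Suppose that $\mathcal A_s$ has $\mathcal N<\infty$ eigenvalues in $I$, all of them in $(\rho^4a,\rho^{-4}b)$. Then $\tilde{\mathcal A}_s$ has exactly $\mathcal N$ eigenvalues in $\tilde I$.*

**Proof.** Let $(a',b')$ be a gap of any operator of the form (1.1), symmetric or not. We claim that a perturbation of size $\rho$ as in (5.1) leaves $(\rho^2a',\rho^{-2}b')$ free of spectrum.

Split $H(\mathbb R)=X_-\oplus X_+$ into the spectral subspaces below and above the gap. For $\rho^2a'<E<\rho^{-2}b'$, the perturbed form satisfies

$$\tilde q_E(u,u)\le(\rho a'-\rho^{-1}E)\|u\|^2\ \text{ on }X_-,\qquad \tilde q_E(u,u)\ge(\rho^{-1}-\rho E/b')\,q_0(u,u)\ \text{ on }X_+ .$$

It is thus uniformly negative on $X_-$ and uniformly positive on $X_+$. Consequently

$$\operatorname{Re}\tilde q_E(u_++u_-,\,u_+-u_-)\ge c\|u_++u_-\|^2_{H(\mathbb R)},\qquad u_\pm\in X_\pm .$$

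The Lax-Milgram lemma shows that $\tilde q_E$ is invertible, which proves the claim.

Join the original and perturbed coefficients by a line segment. Condition (5.1) holds along it. By the claim, $\tilde I$ is a gap for the mirror-symmetric extensions of both halves along the whole segment. The operators $\Lambda_j(E)$, $E\in\tilde I$, stay invertible and vary continuously in $\mathcal C$. Their indices do not change, which proves (1).

For (2), the case $\mathcal N=0$ is the claim applied to $\mathcal A_s$. Otherwise let $E_-$ and $E_+$ be the smallest and largest eigenvalues of $\mathcal A_s$ in $I$. Apply the claim to the gaps $(a,E_-)$ and $(E_+,b)$ of $\mathcal A_s$. The nonempty intervals $(\rho^2a,\rho^{-2}E_-)$ and $(\rho^2E_+,\rho^{-2}b)$ stay free of spectrum along the segment. Pick $E'$ in the first and $E''$ in the second. By Lemmas 2.1 and 3.1, the number $\nu(E'',s)-\nu(E',s)$ is constant along the segment. By (3.1), it counts the eigenvalues in $\tilde I$. ∎

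## References

[1] A. Abbondandolo, *Morse Theory for Hamiltonian Systems*, Chapman & Hall/CRC, 2001.

[2] A. Alexandradinata, X. Dai and B. A. Bernevig, Wilson-loop characterization of inversion-symmetric topological insulators, Phys. Rev. B 89 (2014), 155114.

[3] H. Ammari and J. Qiu, Symmetry-protected interface modes bifurcated from double Dirac cones, arXiv:2603.19442.

[4] H. Ammari, J. Qiu and A. Uhlmann, Topological interface modes in aperiodic subwavelength resonator chains, arXiv:2511.18363.

[5] A. Coutant and B. Lombard, Surface impedance and topologically protected interface modes in one-dimensional phononic crystals, arXiv:2307.11402.

[6] G. Cox, C. K. R. T. Jones and J. L. Marzuola, Manifold decompositions and indices of Schrödinger operators, Indiana Univ. Math. J. 66 (2017), 1573–1602.

[7] Y. de Bruijn and E. O. Hiltunen, Topologically protected interface modes in multi-band damped lattice models, arXiv:2604.20818.

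[8] A. Drouot, The bulk-edge correspondence for continuous dislocated systems, Ann. Inst. Fourier 71 (2021), 1185–1239.

[9] T. Feistl and H. Schulz-Baldes, Bulk-interface correspondence for lossless topological photonic crystals, arXiv:2612.01223.

[10] D. Felbacq, Zak phase, pole–zero invariants and the Maslov index of Bloch Cauchy lines in one-dimensional periodic media, arXiv:2611.09419.

[11] S. Fliss, A Dirichlet-to-Neumann approach for the exact computation of guided modes in photonic crystal waveguides, SIAM J. Sci. Comput. 35 (2013), B438–B461.

[12] L. Friedlander, Some inequalities between Dirichlet and Neumann eigenvalues, Arch. Rational Mech. Anal. 116 (1991), 153–160.

[13] D. Gontier, Edge states in ordinary differential equations for dislocations, J. Math. Phys. 61 (2020), 043507.

[14] T. L. Hughes, E. Prodan and B. A. Bernevig, Inversion-symmetric topological insulators, Phys. Rev. B 83 (2011), 245132.

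[15] P. Joly, J.-R. Li and S. Fliss, Exact boundary conditions for periodic waveguides containing a local perturbation, Commun. Comput. Phys. 1 (2006), 945–973.

[16] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[17] P. Kuchment, The mathematics of photonic crystals, in *Mathematical Modeling in Optical Science*, SIAM, 2001, 207–272.

[18] W. Li, J. Lin and H. Zhang, Spectral flow and stability of interface modes in honeycomb photonic crystals, arXiv:2612.15927.

[19] J. Lin and H. Zhang, Mathematical theory for topological photonic materials in one dimension, arXiv:2101.05966.

[20] J. Qiu, J. Lin, P. Xie and H. Zhang, Mathematical theory for the interface mode in a waveguide bifurcated from a Dirac point, arXiv:2304.10843.

[21] G. C. Thiang and H. Zhang, Bulk-interface correspondences for one-dimensional topological materials with inversion symmetry, Proc. R. Soc. A 479 (2023), 20220675.

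[22] M. Xiao, Z. Q. Zhang and C. T. Chan, Surface impedance and bulk band geometric phases in one-dimensional systems, Phys. Rev. X 4 (2014), 021017.

[23] J. Zak, Berry's phase for energy bands in solids, Phys. Rev. Lett. 62 (1989), 2747–2750.
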